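\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, cite}
\numberwithin{equation}{section}
\usepackage{hyperref}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dxx}{\partial_x^2}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Scattering for low powers]{Scattering for the one-dimensional inhomogeneous NLS with low powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove scattering for all $L^2$ solutions of the one-dimensional defocusing Schr\"odinger equation with nonlinearity $a(x)|u|^pu$, where $0<p\leq 2$ and $a$ is decaying and weakly repulsive. Solutions in $H^1$ scatter in $H^1$. No smallness, weight, or parity is imposed on the data.
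\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behavior of the defocusing inhomogeneous nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
(i\partial_t+\dxx)u=a(x)|u|^pu,\quad (t,x)\in\R\times\R,
\end{equation}
where $0<p\leq2$ and $a:\R\to[0,\infty)$ is bounded. We set $a^*(r)=\|a\|_{L^\infty(|x|\geq r)}$ and assume that $a$ decays, in the sense that
\begin{equation}\label{decay}
\int_0^\infty\langle r\rangle^{1-\frac p2}a^*(r)\,dr<\infty,
\end{equation}
and that $a$ is weakly repulsive, in the sense that
\begin{equation}\label{repulsive}
a\in BV(\R)\qtq{and} xa'\leq\tfrac p2a\quad\text{as measures}.
\end{equation}
Examples are $\langle x\rangle^{-b}$ with $b>2-\frac p2$, the indicator function $1_{[-1,1]}$, and the non-monotone coefficient $|x|^{p/2}1_{[-1,1]}$. On large scales an integrable coefficient acts like a Dirac mass, for which the critical regularity is $s_c=\frac12-\frac1p$. However fast $a$ decays, the problem is therefore mass-critical at low frequencies when $p=2$ and mass-subcritical when $p<2$.

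Solutions with data in $L^2$ are global and conserve the mass, and those with data in $H^1$ also conserve the energy:
\[
M(u)=\int|u|^2\,dx,\quad E(u)=\int\tfrac12|u_x|^2+\tfrac1{p+2}a|u|^{p+2}\,dx.
\]
Our result is the following.

\begin{theorem}\label{T} Let $0<p\leq2$, and let $a\geq0$ satisfy \eqref{decay} and \eqref{repulsive}. For every $u_0\in L^2(\R)$, the solution to \eqref{nls} with $u|_{t=0}=u_0$ satisfies
\[
\iint_{\R\times\R}a(x)|u(t,x)|^{p+2}\,dx\,dt<\infty,
\]
and there exist $u_\pm\in L^2$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\dxx}u_\pm\|_{L^2}=0.
\]
If $u_0\in H^1$, then $u_\pm\in H^1$ and the convergence holds in $H^1$.
\end{theorem}

For constant $a>0$, scattering in $H^1$ holds for $p>4$ \cite{Nakanishi}, data in a weighted space scatter in $L^2$ for $2<p\leq4$ \cite{TY}, and scattering fails for $p\leq2$ \cite{Barab}. The work closest to ours is that of Baker and Murphy \cite{BM}. Using concentration-compactness, they proved large-data scattering in $H^1$ for $p>2$, with $a$ nonnegative, repulsive ($xa'\leq0$), and decaying if $p\leq4$. Baker \cite{Baker} reached all $p>0$ in two dimensions. For the point nonlinearity $a=\delta_0$, Harrop-Griffiths, Killip, and Visan \cite{HKV} proved scattering in $L^2$ when $p=2$; see also \cite{AFH} for the focusing case with $p>2$. To our knowledge, the remaining range $p\leq2$ for \eqref{nls} was open for general large data, and for $p<2$ it was open even for small data in $H^1$.

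There is a reason for the threshold $p=2$. If $p<2$, $a\not\equiv0$, and the sign of the nonlinearity is reversed, then minimizing the energy at small fixed mass produces standing waves that are arbitrarily small in $H^1$. Thus no argument that is blind to the sign can give even a small-data result. If $p\leq1$, the Duhamel integral of the first Picard iterate typically fails to converge absolutely in $L^2$, even for Schwartz data.

Our starting point is an observation of Murphy \cite{Murphy}. The scattering proof of Dodson and Murphy \cite{DM} combines a criterion in the style of Tao \cite{Tao} with a virial/Morawetz estimate in the style of Ogawa and Tsutsumi \cite{OT}. It uses radial symmetry only to make the nonlinearity small far from the origin, and a decaying coefficient does this without any symmetry. The same principle has been used to prove blowup for non-radial data \cite{BL, CF, ND}. We follow this two-step scheme, and in both steps the decay of $a$ controls the region where $|x|$ is large.

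On the line, the counterpart of radial symmetry is oddness, and it serves a second purpose: it removes the zero-energy resonance, improving the local decay of free waves from $|t|^{-1/2}$ to the integrable rate $|t|^{-3/2}$. Decay of $a$ is no substitute for this. We handle the resonance with Lemma~\ref{L:trace}, which shows that its contribution has a favorable sign at negative temporal frequencies and is controlled by the mass at positive ones. It follows that every small \emph{nonnegative} potential admits a complete scattering theory, however it depends on time (Lemma~\ref{L:linear}). This takes the place of the missing small-data theory. The proof uses the classical splitting of the resolvent into a Dirichlet part and a rank-one part, and it measures the trace $u(t,0)$ in $\dot H_t^{1/4}$, as is customary for half-line problems and point nonlinearities \cite{Holmer, AT}. For a source concentrated at the origin, Lemma~\ref{L:trace} would reduce to the classical positivity of the Abel kernel; the point here is to allow distributed sources.

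The exponent in \eqref{decay} is dictated by scaling, since $|x|^{-b}|u|^pu$ is mass-critical for $b=2-\frac p2$. We do not treat slower decay, and our argument gives no explicit bound on the space-time norm in Theorem~\ref{T}.

As $\bar u(-t)$ is a solution whenever $u$ is, it suffices to consider $t\to+\infty$. Section~\ref{S:prelim} contains the basic estimates. The scattering criterion is proved in Section~\ref{S:scatter}, using only \eqref{decay}. In Section~\ref{S:virial} we use \eqref{repulsive} to verify the criterion and complete the proof.

\subsection{Preliminaries}\label{S:prelim} We write $K(t,x)=(4\pi it)^{-1/2}e^{ix^2/4t}$ for the kernel of $e^{it\dxx}$. The letter $\rho$ always ranges over $2^{\mathbb Z}$, and $A_\rho=\{\rho\leq|x|<2\rho\}$. Condition \eqref{decay} gives $a\in L^1\cap L^\infty$ and
\begin{equation}\label{dyadic}
\sum_\rho\rho^{2-\frac p2}a^*(\rho)<\infty.
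\end{equation}
We fix a nonnegative mollifier $\eta_\eps$ of integral one supported in $[-\eps,\eps]$, which always acts in $x$.

If $(i\partial_t+\dxx)v=F$ on an interval containing $0$, the Strichartz estimates \cite{Cazenave} read
\begin{equation}\label{strichartz}
\|v\|_{L_t^\infty L_x^2\cap L_{t,x}^6\cap L_t^4L_x^\infty}\lesssim\|v(0)\|_{L^2}+\|F\|_{L_t^1L_x^2+L_t^{4/3}L_x^1}.
\end{equation}
By density, $v\in C_tL_x^2$ and $v(t,\cdot)$ is continuous for almost every $t$. We also use the local smoothing estimates of Kenig, Ponce, and Vega \cite{KPV}:
\begin{align}
\||\partial_x|^{\frac12}e^{it\dxx}f\|_{L_x^\infty L_t^2}&\lesssim\|f\|_{L^2},\label{K1}\\
\Bigl\||\partial_x|^{\frac12}\int e^{-is\dxx}F(s)\,ds\Bigr\|_{L^2}&\lesssim\|F\|_{L_x^1L_t^2},\label{K2}\\
\Bigl\|\partial_x\int_0^te^{i(t-s)\dxx}F(s)\,ds\Bigr\|_{L_x^\infty L_t^2}&\lesssim\|F\|_{L_x^1L_t^2}.\label{K3}
\end{align}
Finally, $\dot H^{1/4}(\R)\subset L^4(\R)$, and multiplication by the indicator function of an interval is bounded on $\dot H^{1/4}(\R)$ uniformly in the interval (by \cite{Strichartz} and scaling).

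The standard theory \cite{Tsutsumi, Cazenave} provides, for each $u_0\in L^2$, a unique global solution to \eqref{nls} in $C_tL_x^2\cap L_{t,\loc}^6L_x^6$. Indeed, $2<2p+2\leq6$, so one may place the nonlinearity in $L_t^1L_x^2$ and gain a power of the length of the time interval. The norms in \eqref{strichartz} are bounded on unit intervals in terms of the mass. If $u_0\in H^1$, conservation of energy keeps $u$ bounded in $H^1$.

For a solution $u$ we write $F=a|u|^pu$, and we let implicit constants depend on $a$, $p$, and $M(u)$. For intervals with $|I|\geq1$, we have
\begin{equation}\label{local}
\|u\|_{L_{t,x}^r(I\times\R)}\lesssim|I|^{\frac1r}\qtq{for}2\leq r\leq6.
\end{equation}
The decay of $a$ then gives
\begin{equation}\label{Fbounds}
\|F\|_{L_x^1L_t^2(I\times\R)}\lesssim|I|^{\frac12}\qtq{and}\int_I\int\langle x\rangle|F|\,dx\,dt\lesssim|I|.
\end{equation}
The first bound follows from $\|F\|_{L_x^1L_t^2}\leq\|a\|_{L^2}\|u\|_{L_{t,x}^{2p+2}}^{p+1}$. For the second, H\"older's inequality (if $p\leq1$) or \eqref{local} (if $p\geq1$) shows that $\int_I\int_{A_\rho}|u|^{p+1}\lesssim|I|\rho^{1-p/2}$ for $\rho\geq1$, and we sum using \eqref{dyadic}.

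These bounds make the nonlinear part of the solution locally smoother than the data, uniformly in time.

\begin{lemma}\label{L:compact} Assume \eqref{decay}. Let $u$ be an $L^2$ solution to \eqref{nls} and let $v(t)=u(t)-e^{it\dxx}u_0$. For each $R>0$,
\[
\sup_{t\geq0}\|v(t)\|_{H^{1/2}(-R,R)}<\infty.
\]
Consequently, $\{v(t)\}_{t\geq0}$ is precompact in $L_\loc^r$ for all $r<\infty$, and $\{u(t)\}_{t\geq0}$ is precompact in $L_\loc^2$.
\end{lemma}

\begin{proof} We split the Duhamel integral for $v(t)$ at time $\max\{t-1,0\}$. Both pieces are bounded in $L^2$ by conservation of mass. The recent piece is bounded in $\dot H^{1/2}$ by \eqref{K2} and \eqref{Fbounds}. Since $|\partial_xK(t,x)|\lesssim|x||t|^{-3/2}$, the $x$-derivative of the other piece is at most a multiple of
\[
\int_0^{t-1}\int\frac{|x|+|y|}{(t-s)^{3/2}}|F(s,y)|\,dy\,ds\lesssim\langle x\rangle\sum_{j\geq1}j^{-\frac32}\lesssim\langle x\rangle.
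\]
This proves the bound. Precompactness follows from Rellich's theorem and the fact that $e^{it\dxx}u_0$ is continuous in $t$ and tends to zero in $L^2_\loc$.
\end{proof}

\section{Scattering criterion}\label{S:scatter}

We show here that a solution scatters as soon as its mass leaves every bounded set along one sequence of times.

\begin{proposition}\label{P:scatter} Let $0<p\leq2$ and let $a\geq0$ satisfy \eqref{decay}. Suppose $u$ is an $L^2$ solution to \eqref{nls} and $u(s_n)\rightharpoonup0$ weakly in $L^2$ for some $s_n\to\infty$. Then $\int_0^\infty\!\int a|u|^{p+2}\,dx\,dt<\infty$ and $u$ scatters in $L^2$ as $t\to\infty$.
\end{proposition}

We first prove two linear lemmas, in which all constants are absolute. For functions on $I\times\R$, we set
\[
\|F\|_{Y(I)}=\sum_\rho\rho^{\frac12}\|F\|_{L_t^2L_x^1(I\times A_\rho)},\quad\|W\|_{Z(I)}=\sum_\rho\rho\,\|W\|_{L_t^\infty L_x^1(I\times A_\rho)}.
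\]
If $W\geq0$, then Cauchy--Schwarz in $x$ and in $\rho$ gives
\begin{equation}\label{YZ}
\|Wu\|_{Y(I)}^2\leq\|W\|_{Z(I)}\int_I\int W|u|^2\,dx\,dt.
\end{equation}

The norm $Y$ is adapted to the flow with a Dirichlet condition at the origin, whose kernel is
\[
K_D(t,x,y)=K(t,x-y)-K(t,|x|+|y|).
\]
This kernel vanishes for $xy\leq0$ and equals $\frac2\pi\int_0^\infty e^{-itk^2}\sin(kx)\sin(ky)\,dk$ for $xy>0$. If $x\in A_\rho$ and $y\in A_{\rho'}$, then
\[
|K_D(t,x,y)|\lesssim\min\{|t|^{-\frac12},\rho\rho'|t|^{-\frac32}\},
\]
and the integral of the right-hand side in $t$ is $\mathcal O(\sqrt{\rho\rho'})$. Young's inequality thus yields
\begin{equation}\label{dirichlet}
\iiiint|K_D(t-s,x,y)|\,|F(s,y)|\,|F(t,x)|\,dy\,ds\,dx\,dt\lesssim\|F\|_Y^2.
\end{equation}
Expanding the square, we deduce that
\begin{equation}\label{sine}
S_\pm(k):=\iint_{\pm y>0}e^{itk^2}\sin(k|y|)F(t,y)\,dy\,dt\qtq{obeys}\|S_\pm\|_{L^2(0,\infty)}\lesssim\|F\|_Y.
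\end{equation}

The next lemma accounts for the part of the free flow that $K_D$ omits. We normalize
\[
\tilde\zeta(\tau)=\int e^{i\tau t}\zeta(t)\,dt,\quad\|\zeta\|_{\dot H^{1/4}}^2=\tfrac1{2\pi}\int|\tau|^{\frac12}|\tilde\zeta(\tau)|^2\,d\tau.
\]

\begin{lemma}\label{L:trace} Let $F\in L_t^2L_x^1([0,T]\times\R)$ with $\|F\|_{Y([0,T])}<\infty$, and let $v\in C_tL_x^2$ solve $(i\partial_t+\dxx)v=F$ on $[0,T]$. Put $m=\|v(0)\|_{L^2}^2+\|v(T)\|_{L^2}^2$. Then there exists $\zeta\in\dot H^{1/4}(\R)$ with $\zeta(t)=v(t,0)$ for almost every $t\in[0,T]$, such that
\begin{equation}\label{trace}
\Re\int_0^T\!\!\int v\bar F\,dx\,dt+\|\zeta\|_{\dot H^{1/4}}^2\leq C_0\bigl(m+\|F\|_{Y([0,T])}^2\bigr).
\end{equation}
\end{lemma}

\begin{proof} By \eqref{strichartz} and weak compactness in $\dot H^{1/4}$, we may assume that $v(0)$ is Schwartz and $F\in C_c^\infty((0,T)\times\R)$. We extend $F$ by zero and $v$ as a solution to all of $\R\times\R$, and take $\zeta(t)=v(t,0)$. We write $v=v_0+v_1+v_2$, where $v_0=e^{it\dxx}v(0)$ and
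\begin{align*}
v_1(t,x)&=-i\int_{-\infty}^t\int K(t-s,|x|+|y|)F(s,y)\,dy\,ds,\\
v_2(t,x)&=-i\int_{-\infty}^t\int K_D(t-s,x,y)F(s,y)\,dy\,ds.
\end{align*}
By the Duhamel formula,
\begin{equation}\label{massbound}
\Bigl\|\int e^{-it\dxx}F(t)\,dt\Bigr\|_{L^2}=\|e^{-iT\dxx}v(T)-v(0)\|_{L^2}\lesssim\sqrt m.
\end{equation}
Hence $|\iint v_0\bar F|\lesssim m$. Changing variables via $\tau=\xi^2$ in the Fourier representation of $v_0$ gives $\|v_0(\cdot,0)\|_{\dot H^{1/4}}^2\lesssim m$. Next, $v_2(t,0)=0$, and $|\iint v_2\bar F|\lesssim\|F\|_Y^2$ by \eqref{dirichlet}. It therefore suffices to prove that
\begin{equation}\label{goal}
\Re\iint v_1\bar F\,dx\,dt+2\|v_1(\cdot,0)\|_{\dot H^{1/4}}^2\leq C(m+\|F\|_Y^2).
\end{equation}

Let $k=\sqrt\tau$ for $\tau>0$ and $k=i\sqrt{|\tau|}$ for $\tau<0$. The Fourier transform in $t$ of $-i1_{t>0}K(t,x)$ is the resolvent kernel $e^{ik|x|}/(2ik)$. Thus
\[
\tilde v_1(\tau,x)=\frac{e^{ik|x|}}{2ik}L(\tau),\qtq{where}L(\tau)=\int e^{ik|y|}\tilde F(\tau,y)\,dy
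\]
is bounded and rapidly decreasing. By Plancherel, the left-hand side of \eqref{goal} equals
\begin{equation}\label{freq}
\frac1{2\pi}\int\biggl\{\Re\Bigl[\frac{L(\tau)}{2ik}\int e^{ik|x|}\overline{\tilde F(\tau,x)}\,dx\Bigr]+\frac{|L(\tau)|^2}{2|k|}\biggr\}\,d\tau.
\end{equation}

If $\tau<0$, then $e^{ik|x|}$ is real and $2ik=-2|k|$. The first term in braces is then $-|L|^2/(2|k|)$, and it cancels the second.

If $\tau=k^2>0$, we write $L=B+iS$, where $S=S_++S_-$ is as in \eqref{sine} and
\[
B(k)=\iint e^{itk^2}\cos(ky)F(t,y)\,dy\,dt.
\]
The inner integral in \eqref{freq} is $\bar B+i\bar S$. As $d\tau=2k\,dk$, the region $\tau>0$ contributes at most a multiple of $\int_0^\infty|B|^2+|S|^2\,dk$. Now $B$ is, up to a constant, the even part of the spatial Fourier transform of the function estimated in \eqref{massbound}. Thus $\|B\|_{L^2}^2\lesssim m$, while $\|S\|_{L^2}\lesssim\|F\|_Y$ by \eqref{sine}. This proves \eqref{goal}.
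\end{proof}

When $F=Wv$ with $W\geq0$, both terms on the left of \eqref{trace} are nonnegative. This is the only way in which the defocusing sign enters the scattering criterion.

\begin{lemma}\label{L:linear} There exists $\eta>0$ with the following property. Let $0\leq W\in L_t^\infty L_x^1([0,\infty)\times\R)$ satisfy $\|W\|_{Z([0,\infty))}\leq\eta$. Let $u\in C_tL_x^2\cap L_{t,\loc}^4L_x^\infty$ solve $(i\partial_t+\dxx)u=Wu$ on $[0,\infty)$, with $\sup_t\|u(t)\|_{L^2}^2\leq M$. Then
\[
\int_0^\infty\!\!\int W|u|^2\,dx\,dt\lesssim M,
\]
and $e^{-it\dxx}u(t)$ converges in $L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof} Let $F=Wu$. The hypotheses give $F\in L_{t,\loc}^2L_x^1$ and $J(T):=\int_0^T\!\int W|u|^2<\infty$ for each $T$. By Lemma~\ref{L:trace} and \eqref{YZ}, there is an extension $\zeta_T$ of $u(\cdot,0)|_{[0,T]}$ with
\[
J(T)+\|\zeta_T\|_{\dot H^{1/4}}^2\leq C_0(2M+\eta J(T)).
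\]
We take $\eta=1/(2C_0)$. Then $J(\infty)\lesssim M$, and a weak limit of the $\zeta_T$ provides $\zeta\in\dot H^{1/4}(\R)$ with $\zeta=u(\cdot,0)$ on $[0,\infty)$. We claim that
\begin{equation}\label{tails}
\sup_{T_2>T_1}\bigl\{\|F\|_{Y([T_1,T_2])}+\|1_{[T_1,T_2]}\zeta\|_{\dot H^{1/4}}\bigr\}\to0\qtq{as}T_1\to\infty.
\end{equation}
For the first term this follows from \eqref{YZ}. For the second it is clear if $\zeta\in C_c^\infty$, and it follows in general from the uniform boundedness of the cutoffs.

Consider the sine transforms $U_\pm(t,k)=\int_0^\infty\sin(kx)u(t,\pm x)\,dx$. Integrating by parts twice, we find
\[
\Bigl[e^{itk^2}U_\pm(t,k)\Bigr]_{t=T_1}^{t=T_2}=i\int_{T_1}^{T_2}e^{itk^2}\Bigl(k\zeta(t)-\int_0^\infty\sin(kx)F(t,\pm x)\,dx\Bigr)\,dt.
\]
This holds for smooth data and sources, and hence in general by \eqref{strichartz}. Using \eqref{sine} and the substitution $\tau=k^2$, we bound the $L_k^2(0,\infty)$-norm of the right-hand side by a multiple of the quantity in \eqref{tails}. Thus $e^{itk^2}U_\pm(t,k)$ converges in $L_k^2$. Equivalently, the odd extensions of $u(t)|_{\pm x>0}$ are asymptotic to free waves $e^{it\dxx}\phi_\pm$, so that
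\[
u(t)=1_{x>0}e^{it\dxx}\phi_++1_{x<0}e^{it\dxx}\phi_-+o_{L^2}(1)\qtq{as}t\to\infty.
\]
Finally, recall that $e^{it\dxx}\phi=(2it)^{-1/2}e^{ix^2/4t}\hat\phi(\frac x{2t})+o_{L^2}(1)$. This shows that $1_{\pm x>0}e^{it\dxx}\phi=e^{it\dxx}P_\pm\phi+o_{L^2}(1)$, where $P_\pm$ is the projection to frequencies $\pm\xi>0$. Hence $e^{-it\dxx}u(t)\to P_+\phi_++P_-\phi_-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:scatter}] Let $M=M(u)$. If $w$ is a solution to \eqref{nls} with $M(w)\leq M$, then $a|w|^p\in L_t^\infty L_x^1$, and H\"older's inequality gives
\[
\|a|w|^p\|_{Z(I)}\lesssim\sum_\rho\rho^{2-\frac p2}a^*(\rho)\sup_{t\in I}\|w(t)\|_{L^2(A_\rho)}^p.
\]
By \eqref{dyadic}, we may choose first $R$ large and then $\eps>0$ small, depending on $M$, so that
\begin{equation}\label{small}
\sup_{t\in I}\|w(t)\|_{L^2(-R,R)}\leq\eps\implies\|a|w|^p\|_{Z(I)}\leq\eta.
\end{equation}
By Lemma~\ref{L:linear}, it therefore suffices to show that $N(t):=\|u(t)\|_{L^2(-R,R)}\leq\eps$ for all large $t$.

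Suppose that this fails. By Lemma~\ref{L:compact}, $u(s_n)\to0$ in $L^2_\loc$. For large $n$, there is thus a first time $t_n>s_n$ at which $N(t_n)=\eps$. The functions $u(t_n+\cdot)$ take values in a compact subset of $L_\loc^2$ and are equicontinuous in $H^{-2}$. By Arzel\`a--Ascoli, a subsequence converges in $L^2_\loc$, locally uniformly in $t\in\R$, to a limit $w$. The bounds \eqref{local} pass to $w$ and show that the nonlinear terms converge in $L^1_\loc(\R\times\R)$. Hence $w$ solves \eqref{nls} in the sense of distributions, with nonlinearity in $L_{t,\loc}^1L_x^2$. It is therefore a global $L^2$ solution, and
\[
M(w)\leq M,\quad\|w(0)\|_{L^2(-R,R)}=\eps.
\]
We will obtain a contradiction by showing that $M(w)=0$. Passing to a further subsequence, we may assume that $t_n-s_n\to\ell\in[0,\infty]$.

If $\ell<\infty$, then $w(-\ell)=\lim u(s_n)=0$, and so $M(w)=0$.

If $\ell=\infty$, then $\|w(t)\|_{L^2(-R,R)}\leq\eps$ for all $t\leq0$. By \eqref{small}, Lemma~\ref{L:linear}, and time reversal, $e^{-it\dxx}w(t)$ converges in $L^2$ to some $w_-$ as $t\to-\infty$. Let $\hat\psi\in C_c^\infty(\R\setminus\{0\})$. Using nonstationary phase for $|x|\ll|t|$ and the dispersive estimate elsewhere, we have
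\[
|e^{it\dxx}\psi(x)|\lesssim_\psi\langle x\rangle\langle t\rangle^{-\frac32}.
\]
For $1\leq T\leq t_n$, the Duhamel formula and \eqref{Fbounds} now give
\begin{align*}
\bigl|\langle u(t_n-T),e^{-iT\dxx}\psi\rangle-\langle u_0,e^{-it_n\dxx}\psi\rangle\bigr|&\lesssim_\psi\int_T^{t_n}s^{-\frac32}\int\langle x\rangle|F(t_n-s,x)|\,dx\,ds\\
&\lesssim_\psi T^{-\frac12}.
\end{align*}
Letting $n\to\infty$, we obtain $|\langle w(-T),e^{-iT\dxx}\psi\rangle|\lesssim_\psi T^{-1/2}$. Letting $T\to\infty$, we obtain $\langle w_-,\psi\rangle=0$. Such $\psi$ are dense in $L^2$, so $M(w)=\|w_-\|_{L^2}^2=0$.
\end{proof}

Note that \eqref{small} and Lemma~\ref{L:linear} also give scattering for all data of sufficiently small mass, without assuming \eqref{repulsive}.

\section{Virial/Morawetz estimate}\label{S:virial}

From now on $a$ satisfies both \eqref{decay} and \eqref{repulsive}, and we write
\[
\nu=\tfrac p2a-xa'\geq0.
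\]
An $L^2$ solution is too rough for the virial identity, so we apply the identity to its nonlinear part.

\begin{proposition}[Virial/Morawetz estimate]\label{P:morawetz} Let $u$ be an $L^2$ solution to \eqref{nls} and let $v(t)=u(t)-e^{it\dxx}u_0$. For all $R\geq1$,
\[
\limsup_{T\to\infty}\tfrac1T\int_0^T\!\!\int_{|x|\leq R}|v_x(t,x)|^2\,dx\,dt\lesssim R^{-2}+a^*(R).
\]
\end{proposition}

\begin{proof} All space-time norms are taken over $[0,T]\times\R$ with $T\geq1$, and $o(\cdot)$ refers to the limit $T\to\infty$. The function $v$ is bounded in $L_x^2$, obeys \eqref{local}, and solves $(i\partial_t+\dxx)v=F$ with $v(0)=0$. By \eqref{K3} and \eqref{Fbounds},
\begin{equation}\label{vx}
\|v_x\|_{L_x^\infty L_t^2}\lesssim T^{\frac12}.
\end{equation}

We first compare $F$ with $H:=a|v|^pv$. Let $q=2p+2\in(2,6]$, and define $\gamma\in[q,\infty)$ by $\frac2\gamma+\frac1q=\frac12$. The Strichartz estimate in $L_t^\gamma L_x^q$ gives $\|e^{it\dxx}u_0\|_{L_{t,x}^q}\lesssim T^{\frac1q-\frac1\gamma}$. Since $a\in L^2\cap L^\infty$, it follows that
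\begin{equation}\label{FH}
\|F-H\|_{L_x^1L_t^2\cap L_{t,x}^2}\lesssim\bigl(\|u\|_{L_{t,x}^q}^p+\|v\|_{L_{t,x}^q}^p\bigr)\|e^{it\dxx}u_0\|_{L_{t,x}^q}=o(T^{\frac12}).
\end{equation}

Next, we show that
\begin{equation}\label{half}
\|v(T)\|_{H^{1/2}}=o(T^{\frac12}).
\end{equation}
For any $L>0$, we have $\|1_{|x|>L}H\|_{L_x^1L_t^2}\lesssim\|a\|_{L^2(|x|>L)}T^{1/2}$. By Lemma~\ref{L:compact}, the set $\{1_{|x|\leq L}H(t)\}_{t\geq0}$ is precompact in $L^2$, so its mollifications converge in $L^2$ uniformly in $t$. Taking $L$ large and using \eqref{FH}, we deduce that
\[
\lim_{\eps\to0}\limsup_{T\to\infty}T^{-\frac12}\|F-\eta_\eps*F\|_{L_x^1L_t^2}=0.
\]
On the other hand, \eqref{K2} and conservation of mass give
\[
\|v(T)\|_{H^{1/2}}\lesssim\eps^{-\frac12}+\|F-\eta_\eps*F\|_{L_x^1L_t^2}\qtq{for}0<\eps<1.
\]
This proves \eqref{half}.

We now fix an even, smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. As in \cite{OT, DM}, we use a multiplier of virial type near the origin and of Morawetz type far away, namely
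\[
f(x)=\int_0^x\chi(\tfrac yR)\,dy.
\]
Then $|f|\leq2R$, $|f'''|\lesssim R^{-2}$, and both $f'$ and $f/x$ take values in $[0,1]$ and equal $1$ for $|x|\leq R$. For regular solutions of $(i\partial_t+\dxx)v=F$, integration by parts gives
\begin{equation}\label{identity}
\tfrac d{dt}\,2\Im\int f\bar vv_x\,dx=\int4f'|v_x|^2-f'''|v|^2+\Re\bigl[\bar F(4fv_x+2f'v)\bigr]\,dx.
\end{equation}
We apply this to $\eta_\eps*v$ and $\eta_\eps*F$, integrate over $[0,T]$, and let $\eps\to0$ with $T$ fixed. The right-hand side converges by \eqref{Fbounds} and \eqref{vx}. The boundary term at $t=0$ vanishes, and the one at $t=T$ is $\mathcal O(R\|v(T)\|_{H^{1/2}}^2)$, which is $o(T)$ by \eqref{half}. By \eqref{vx} and \eqref{FH}, replacing $F$ with $H$ costs a further $o(T)$. We arrive at
\begin{equation}\label{integrated}
4\int_0^T\!\!\int_{|x|\leq R}|v_x|^2\,dx\,dt+\Re\int_0^T\!\!\int\bar H(4fv_x+2f'v)\,dx\,dt\leq CR^{-2}T+o(T).
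\end{equation}

It remains to bound the second term from below. We have
\[
\Re(\bar Hv_x)=\tfrac1{p+2}a\,\partial_x|v|^{p+2}\qtq{and}(af)'=f'a+\tfrac fx\bigl(\tfrac p2a-\nu\bigr).
\]
We integrate by parts against a cutoff $\chi(x/L)$ and let $L\to\infty$, which is justified because $\bar Hv_x$ and $a|v|^{p+2}$ belong to $L_{t,x}^1$. The second term in \eqref{integrated} becomes
\[
\tfrac4{p+2}\int_0^T\!\!\int\tfrac fx|v|^{p+2}\,d\nu\,dt-\tfrac{2p}{p+2}\int_0^T\!\!\int\bigl(\tfrac fx-f'\bigr)a|v|^{p+2}\,dx\,dt.
\]
The first integral is nonnegative. The second is supported in $|x|\geq R$, where, as in \cite{Murphy}, the coefficient supplies the needed smallness: by \eqref{local}, it is $\mathcal O(a^*(R)T)$. Dividing \eqref{integrated} by $T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}] The left-hand side in Proposition~\ref{P:morawetz} is nondecreasing in $R$, while the right-hand side tends to zero. The left-hand side therefore vanishes for every $R$, and we may choose $s_n\geq n$ with $\int_{|x|\leq n}|v_x(s_n)|^2\,dx\leq n^{-2}$. Then
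\[
\sup_{|x|\leq n}|v(s_n,x)|^2\lesssim\tfrac1n\|v(s_n)\|_{L^2}^2+n\int_{|x|\leq n}|v_x(s_n)|^2\,dx\lesssim\tfrac1n.
\]
As $e^{is_n\dxx}u_0\rightharpoonup0$, it follows that $u(s_n)\rightharpoonup0$ in $L^2$. Proposition~\ref{P:scatter} now yields the space-time bound and scattering in $L^2$.

Now let $u_0\in H^1$, and assume that $a$ is not zero almost everywhere, since otherwise there is nothing to prove. Below, space-time norms are taken over $[0,\infty)\times\R$ and constants may depend on $u$. As $u$ is bounded in $H^1$, it is a bounded function, and so
\[
\|F\|_{L_x^1L_t^2}\leq\|u\|_{L_{t,x}^\infty}^{\frac p2}\|a\|_{L^1}^{\frac12}\Bigl(\iint a|u|^{p+2}\,dx\,dt\Bigr)^{\frac12}<\infty.
\]
Thus $u_x\in L_x^\infty L_t^2$ by \eqref{K1} and \eqref{K3}. Let $g=|u|^pu$. Then $g_x\in L_x^\infty L_t^2$ as well. Since $ag\in L_x^1L_t^2$, we have $g(\cdot,x_0)\in L_t^2$ for some $x_0$, and hence
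\[
\|g(\cdot,x)\|_{L_t^2}\lesssim\langle x\rangle\qtq{for all}x\in\R.
\]
Testing $\nu$ against $\chi(x/L)$ and letting $L\to\infty$ shows that $\nu(\R)=(1+\frac p2)\int a$. As $|xa'|\leq\frac p2a+\nu$ and $a\in BV$, the measure $\langle x\rangle|a'|$ is finite. Writing $F_x=ga'+ag_x$, we conclude that
\[
\sup_{\eps>0}\|\eta_\eps*F_x\|_{L_x^1L_t^2}\lesssim\int\langle x\rangle\,d|a'|+\|a\|_{L^1}\|g_x\|_{L_x^\infty L_t^2}<\infty.
\]
By \eqref{K2}, the function $e^{-it\dxx}u(t)-u_0$ is bounded in $\dot H^{3/2}$ for $t\geq0$. It converges in $L^2$ as $t\to\infty$, and therefore, by interpolation, in $H^1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFH} R. Adami, R. Fukuizumi, and J. Holmer, \emph{Scattering for the $L^2$ supercritical point NLS.} Trans. Amer. Math. Soc. \textbf{374} (2021), 35--60.

\bibitem{AT} R. Adami and A. Teta, \emph{A class of nonlinear Schr\"odinger equations with concentrated nonlinearity.} J. Funct. Anal. \textbf{180} (2001), 148--175.

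\bibitem{BL} R. Bai and B. Li, \emph{Finite time/infinite time blow-up behaviors for the inhomogeneous nonlinear Schr\"odinger equation.} arXiv:2103.13214.

\bibitem{Baker} L. Baker, \emph{Scattering for the 2d NLS with inhomogeneous nonlinearities.} Preprint, 2025.

\bibitem{BM} L. Baker and J. Murphy, \emph{Scattering for the 1d NLS with inhomogeneous nonlinearities.} Preprint, 2025.

\bibitem{Barab} J. E. Barab, \emph{Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation.} J. Math. Phys. \textbf{25} (1984), 3270--3273.

\bibitem{CF} M. Cardoso and L. G. Farah, \emph{Blow-up of non-radial solutions for the $L^2$ critical inhomogeneous NLS equation.} arXiv:2108.11434.

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger equations.} Courant Lecture Notes in Mathematics \textbf{10}, American Mathematical Society, 2003.

\bibitem{DM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the 3D radial focusing cubic NLS.} Proc. Amer. Math. Soc. \textbf{145} (2017), 4859--4867.

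\bibitem{HKV} B. Harrop-Griffiths, R. Killip, and M. Visan, \emph{Scattering for the nonlinear Schr\"odinger equation with concentrated nonlinearity.} Preprint, 2025.

\bibitem{Holmer} J. Holmer, \emph{The initial-boundary-value problem for the 1D nonlinear Schr\"odinger equation on the half-line.} Differential Integral Equations \textbf{18} (2005), 647--668.

\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, \emph{Small solutions to nonlinear Schr\"odinger equations.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 255--288.

\bibitem{Murphy} J. Murphy, \emph{A simple proof of scattering for the intercritical inhomogeneous NLS.} Proc. Amer. Math. Soc. \textbf{150} (2022), 1177--1186.

\bibitem{Nakanishi} K. Nakanishi, \emph{Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions 1 and 2.} J. Funct. Anal. \textbf{169} (1999), 201--225.

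\bibitem{ND} N. U. C. Nguyen and V. D. Dinh, \emph{Nonradial finite-time blow-up for the mass-critical inhomogeneous biharmonic NLS.} arXiv:2610.24244.

\bibitem{OT} T. Ogawa and Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation.} J. Differential Equations \textbf{92} (1991), 317--330.

\bibitem{Strichartz} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces.} J. Math. Mech. \textbf{16} (1967), 1031--1060.

\bibitem{Tao} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation.} Dyn. Partial Differ. Equ. \textbf{1} (2004), 1--48.

\bibitem{Tsutsumi} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups.} Funkcial. Ekvac. \textbf{30} (1987), 115--125.

\bibitem{TY} Y. Tsutsumi and K. Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations.} Bull. Amer. Math. Soc. \textbf{11} (1984), 186--188.

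\end{thebibliography}

\end{document}
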